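\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{define}{Definition}
\newtheorem{obs}{Observation}
\newtheorem{hyp}{Hypothesis}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}
\title{Nodal deficiency and avoided crossings on general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nodal deficiency of an eigenfunction counts the eigenvalue curves that pass its eigenvalue when a delta potential of growing strength is placed on the nodal set. Berkolaiko, Cox and Marzuola asked which curves these are, and gave the answer for separable potentials on a rectangle. We give the answer in every dimension for the Dirichlet Laplacian on a generic smooth domain, and for a generic potential on a fixed domain: if the $k$th eigenfunction has $\nu$ nodal domains, they are the curves starting at $\lambda_\nu,\dots,\lambda_{k-1}$. Any smooth potential can be made to obey this rule by an arbitrarily small perturbation that does not move the nodal set. A version for product domains contains the theorem for rectangles as a special case.
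\end{abstract}

\section{Introduction}

Let $\Omega\subset\bbR^d$ be a bounded, connected Lipschitz domain, and let $L=-\Delta+V$ have Dirichlet boundary conditions, eigenvalues $\lambda_1<\lambda_2\le\cdots$ and real eigenfunctions $\phi_1,\phi_2,\dots$. By Courant's theorem the number $\nu(\phi_k)$ of components of $\{\phi_k\ne0\}$ is at most $k$. The difference
\[
\delta(\phi_k)=k-\nu(\phi_k)
\]
is called the \emph{nodal deficiency}.

The deficiency was identified in \cite{BKS} with the Morse index of an energy on equipartitions, and in \cite{CJM} with the Morse index of a two-sided Dirichlet-to-Neumann map on the nodal set $\Gamma$. Berkolaiko, Cox and Marzuola \cite{BCM} explained the second formula by means of the operators
\[
L_\sigma=L+\sigma\delta_\Gamma,\qquad \sigma\ge0 .
\]
Write $\gamma_j(\sigma)$ for the analytic eigenvalue curve starting at $\lambda_j$. If $\lambda_k$ is simple, exactly $\delta(\phi_k)$ of the curves $\gamma_1,\dots,\gamma_{k-1}$ rise above $\lambda_k$, and each of these produces a negative eigenvalue of the Dirichlet-to-Neumann map. We say that they \emph{contribute}. The question posed in \cite{BCM} is: \emph{which of the lower eigenpairs are the ones that contribute?}

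The main theorem of \cite{BCM} settles this for a potential $q(x)+r(y)$ on a rectangle. There the eigenvalues $\lambda_{mn}$ are indexed by lattice points, and for the eigenfunction with index $(m_*,n_*)$ the point $(m,n)$ contributes if and only if
\begin{equation}\label{eq:lattice}
\lambda_{mn}\le\lambda_{m_*n_*}\quad\text{and}\quad (m>m_*\ \text{ or }\ n>n_*).
\end{equation}
Non-separable problems were left open, with avoided crossings singled out as the difficulty. The flow has since been extended to non-bipartite partitions \cite{HPS,BCHS}, to discrete graphs \cite{Ham} and to metric graphs \cite{BPS}, and its limiting eigenfunctions on an interval were computed in \cite{BBCCM}. To our knowledge the contributing curves have been counted in these settings, but not identified for any general class of non-separable problems in dimension $d\ge2$.

Our main result is that generically \emph{every} crossing away from the level $\lambda_k$ is avoided, and that as a consequence
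\begin{equation}\label{eq:order}
\gamma_j\ \text{ contributes}\quad\Longleftrightarrow\quad \nu(\phi_k)\le j<k .
\end{equation}
Here ``generic'' means belonging to a countable intersection of open dense sets in the $C^\infty$ topology. In every dimension $d\ge2$ we prove \eqref{eq:order}
\begin{itemize}
\item for all eigenfunctions of the Dirichlet Laplacian on a generic smooth domain (Theorem~\ref{thm:domain});
\item for all eigenfunctions of a generic potential on any smooth domain, and also on any Lipschitz domain under a mild hypothesis on $\Gamma$ that we use to define the flow (Theorem~\ref{thm:potential});
\item for any smooth potential and any sign-changing eigenfunction satisfying that hypothesis, after an arbitrarily small perturbation that is supported near one nodal point and changes neither the eigenvalue nor the nodal set (Theorem~\ref{thm:local}).
\end{itemize}
Theorem~\ref{thm:product} gives a rule for products of intervals and generic factors of any dimension. It reduces to \eqref{eq:order} for one factor and to \eqref{eq:lattice} for two intervals.

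The two rules are different in general, as Figure~\ref{fig:avoid} illustrates. The third statement above therefore has the following consequence.

\begin{obs}\label{obs}
For smooth potentials, whenever the lattice rule \eqref{eq:lattice} disagrees with \eqref{eq:order}, it is destroyed by arbitrarily small perturbations of the potential that preserve the nodal set.
\end{obs}

Some genericity assumption in \eqref{eq:order} is unavoidable. We show in Appendix~\ref{app} that every subset of $\{2,\dots,k-1\}$ is the contributing set for some potential on a square, with $\lambda_1,\dots,\lambda_k$ the same in all cases. Our results do not decide the question for an individual non-product domain such as the disk.

\begin{figure}
\begin{tikzpicture}[xscale=0.85,yscale=0.7]
\foreach \x in {0,8}{
 \draw[very thick,->] (\x,0)--(\x+6.3,0) node[right]{$\sigma$};
 \draw[very thick,->] (\x,0)--(\x,4.3);
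 \draw[ultra thick] (\x,3) node[left]{$\lambda_4$}--(\x+6,3);
 \draw[thick] (\x,0.3) to[out=0,in=180] (\x+6,2.6);}
\draw[thick,dashed] (0,1) to[out=0,in=180] (6,4);
\draw[thick] (0,1.8) to[out=0,in=180] (6,2.8);
\draw[thick] (8,1) to[out=0,in=180] (14,2.8);
\draw[thick,dashed] (8,1.8) to[out=0,in=180] (14,4);
\end{tikzpicture}
\caption{A schematic flow with $k=4$ and $\nu=3$. The contributing curve is dashed. It is $\gamma_2$ when the curves cross (left) and $\gamma_3$ when they do not (right).}
\label{fig:avoid}
\end{figure}

The non-crossing principle goes back to von Neumann and Wigner \cite{vNW}. For generic paths of elliptic operators it was established by Uhlenbeck \cite{U}; see also \cite{CdV,T,GK}. Those results do not apply directly here, because the path $\sigma\mapsto L_\sigma$ cannot be perturbed freely. It is determined by $L$, the set $\Gamma$ depends on $L$ nonlocally, and one eigenvalue is constant along it. In our setting the first variation of a persistent crossing gives an identity that is not evidently contradictory. We differentiate it a second time and test with highly oscillatory or singular data, a strategy due to Henry \cite{He}.

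\section{The spectral flow}\label{sec:flow}

Until Section~\ref{sec:product} we assume that $d\ge2$ and $V\in C^\infty(\overline\Omega)$. Fix an eigenpair $(\lambda_*,\phi_*)$, with nodal set $\Gamma=\{x\in\Omega:\phi_*(x)=0\}$ and $\nu$ nodal domains. A point of $\Gamma$ is \emph{regular} if $\nabla\phi_*\ne0$ there. The set $S$ of the remaining points of $\Gamma$ lies in a countable union of smooth submanifolds of dimension $d-2$; see \cite{HS}. Thus $\cH^{d-1}(S)=0$, the set $S$ has zero capacity, and it disconnects no connected open set. Since $\phi_*$ changes sign near each of its zeros, regular points are dense in $\Gamma$.

Integrals over $\Gamma$ are taken with respect to $\cH^{d-1}$. We work under the following assumption, which is implied by the assumption in \cite{BCM} that the nodal domains are Lipschitz.

\begin{hyp}\label{hyp}
There is a constant $N$ such that $\cH^{d-1}(\Gamma\cap B)\le Nr^{d-1}$ for every open ball $B\subset\bbR^d$ of radius $r$.
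\end{hyp}

\begin{lemma}\label{lem:trace}
For all $u\in C_c^\infty(\Omega)$ and $r>0$,
\[
\int_\Gamma u^2\le C_dN\left(r\|\nabla u\|_{L^2}^2+r^{-1}\|u\|_{L^2}^2\right).
\]
Hence the trace extends to a compact map $H^1_0(\Omega)\to L^2(\Gamma)$.
\end{lemma}

\begin{proof}
Let $u_r(x)$ be the average of $u$ over $B_r(x)$. The Cauchy--Schwarz and Poincar\'e inequalities give
\[
u_r(x)^2\le Cr^{-d}\int_{B_r(x)}u^2,\qquad |u_r(x)-u_{r/2}(x)|^2\le Cr^{2-d}\int_{B_r(x)}|\nabla u|^2 .
\]
Integrate over $x\in\Gamma$, use Fubini's theorem and Hypothesis~\ref{hyp}, and sum the resulting $L^2(\Gamma)$ bounds in $u=u_r+\sum_{i\ge0}(u_{2^{-i-1}r}-u_{2^{-i}r})$.
\end{proof}

For $\sigma\in\bbR$ let $L_\sigma$ be the selfadjoint operator with form
\[
B_\sigma(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Vuv)+\sigma\int_\Gamma uv,\qquad u,v\in H^1_0(\Omega).
\]
Its eigenvalues can be arranged in analytic curves $\gamma_j(\sigma)$ with $\gamma_j(0)=\lambda_j$; see \cite[Chapter VII]{K}. The curves are nondecreasing, since $\gamma_j'=\int_\Gamma u_j^2$ for a normalized analytic eigenfunction $u_j$. We write $\gamma_j(\infty)$ for the limit. Near a regular point of $\Gamma$, eigenfunctions of $L_\sigma$ are continuous and are smooth up to $\Gamma$ from each side, by regularity for transmission problems \cite[Chapter 4]{McL}.

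We recall from \cite{BCM} what happens as $\sigma\to\infty$. A function with zero trace on $\Gamma$ lies in $H^1_0(\Omega\setminus\Gamma)$, because $S$ has zero capacity. By monotone convergence of forms, the ordered eigenvalues of $L_\sigma$ therefore increase to the Dirichlet eigenvalues of $\Omega\setminus\Gamma$. The lowest of these is $\lambda_*$, with multiplicity $\nu$, since $\phi_*$ restricts to a ground state on each nodal domain. It follows that
\begin{equation}\label{eq:count}
\gamma_j(\infty)\ge\lambda_*\ \text{ for all } j,\ \text{ with equality for exactly $\nu$ values of } j .
\end{equation}

\begin{define}
The curve $\gamma_j$ \emph{contributes} if $\gamma_j(0)\le\lambda_*<\gamma_j(\infty)$.
\end{define}

Equivalently, for all small $\epsilon>0$ it takes the value $\lambda_*+\epsilon$ at some $\sigma>0$. For Lipschitz nodal domains, this is the condition in \cite{BCM} for $\gamma_j$ to give rise to a negative eigenvalue of the two-sided Dirichlet-to-Neumann map.

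\begin{define}
The flow of $\phi_*$ is \emph{non-crossing} if $\lambda_*$ is a simple eigenvalue of $L$ and, for every $\sigma\ge0$, all eigenvalues of $L_\sigma$ other than $\lambda_*$ are simple.
\end{define}

\begin{lemma}\label{lem:order}
If the flow is non-crossing and $\lambda_*=\lambda_k$, then $\gamma_j(\infty)=\lambda_*$ if and only if $j<\nu$ or $j=k$. In particular, \eqref{eq:order} holds.
\end{lemma}

\begin{proof}
As $\phi_*$ vanishes on $\Gamma$, the curve $\gamma_k$ is constant. The curves with $j>k$ start above $\lambda_*$. By \eqref{eq:count}, exactly $\nu-1$ of the curves with $j<k$ tend to $\lambda_*$. Let $\gamma_j$ be one of them. It is analytic, nondecreasing and nonconstant, so $\gamma_j(\sigma)<\lambda_*$ for all $\sigma\ge0$. If $i<j$, then $\gamma_i$ starts below $\gamma_j$ and cannot meet it, so it also tends to $\lambda_*$. These $\nu-1$ curves are therefore $\gamma_1,\dots,\gamma_{\nu-1}$.
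\end{proof}

We will also need unique continuation across $\Gamma$.

\begin{lemma}\label{lem:ucp}
If $L_\sigma u=\gamma u$ and $u$ vanishes on a nonempty open set, then $u=0$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of points of $\Omega\setminus S$ near which $u$ vanishes. It is open and nonempty, so it suffices to show that it is closed in $\Omega\setminus S$. At points off $\Gamma$ this is unique continuation for $L$. A regular point of $\Gamma$ in $\overline Z$ has a neighborhood that $\Gamma$ divides into two connected halves, and $u$ vanishes on one of them. The trace of $u$ on this part of $\Gamma$ is then zero. Hence $Lu=\gamma u$ in the whole neighborhood, and $u$ vanishes there.
\end{proof}

\section{Persistent crossings}\label{sec:persist}

We next show that if crossings cannot be removed, then one of them can be followed smoothly over an open set of parameters.

Let $\cT$ be an open subset of a separable Banach space. Let $\fa_t,\fb_t,\fm_t$ be bounded symmetric forms on $H^1_0(\Omega)$ that depend smoothly on $t\in\cT$. We assume that $\fm_t$ is equivalent to the $L^2$ inner product, that $\fa_t+C\fm_t$ is coercive for large $C$, and that $\fb_t$ is compact. Consider the eigenvalue problem
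\begin{equation}\label{eq:abstract}
(\fa_t+\sigma\fb_t-\gamma\fm_t)(u,\cdot)=0 .
\end{equation}
Given a continuous function $\lambda_*(t)$, call $t$ \emph{exceptional} if \eqref{eq:abstract} has a multiple eigenvalue $\gamma\ne\lambda_*(t)$ for some $\sigma\ge0$. A dot denotes a directional derivative in $t$.

\begin{lemma}\label{lem:persist}
Suppose the exceptional set is not meagre. Then on some nonempty open set $\cT'\subset\cT$ there are smooth real functions $\sigma(t)$ and $\gamma(t)\ne\lambda_*(t)$, and smooth families of nonzero solutions $u(t),v(t)$ of \eqref{eq:abstract}, such that
\begin{equation}\label{eq:first}
(\dot\fa+\sigma\dot\fb-\gamma\dot\fm)(u,v)=0
\end{equation}
at every $t\in\cT'$ and in every direction.
\end{lemma}

\begin{proof}
Fix $m\ge2$, and consider the set of triples $(t,\sigma,\gamma)$ for which $\gamma\ne\lambda_*(t)$ has multiplicity exactly $m$. Each such triple has a neighborhood $\cT_0\times J\times I$, with $J$ and $I$ intervals and $\lambda_*(t)\notin I$, in which the eigenvalues in $I$ are those of a symmetric $m\times m$ matrix $M(t,\sigma)$. This matrix is smooth, and real analytic in $\sigma$. It is obtained by applying the Riesz projection to a fixed basis and orthonormalizing. Within this neighborhood, multiplicity $m$ occurs exactly where the traceless part $M^\circ$ vanishes. Countably many such neighborhoods cover all the triples, for all $m$.

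Fix $\sigma_1\in J$ and suppose $M^\circ(t,\sigma)=0$. If $M^\circ(t,\cdot)$ vanishes identically, then $M^\circ(t,\sigma_1)=0$. If not, some entry $f$ of $M^\circ$ satisfies $\p_\sigma^nf=0\ne\p_\sigma^{n+1}f$ at $(t,\sigma)$ for some $n\ge0$. By the implicit function theorem, the set where this holds is covered by countably many graphs of smooth functions $\sigma(t)$.

The exceptional set is thus covered by countably many sets $\{t:M^\circ(t,\sigma(t))=0\}$, each closed in the open domain of a smooth function $\sigma(t)$. One of them must have nonempty interior. On that interior we have a smooth eigenvalue $\gamma(t)$ with a smooth $m$-dimensional eigenspace $E(t)$.

Restrict to the open subset where $\fb_t|_{E(t)}$ has the largest number of distinct eigenvalues relative to $\fm_t$. There its multiplicities are locally constant. We can therefore locally choose smooth nonzero $u,v\in E(t)$ with $\fm_t(u,v)=\fb_t(u,v)=0$. Differentiating the equation for $u$ and testing with $v$ gives \eqref{eq:first}.
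\end{proof}

\section{The potential}\label{sec:potential}

We first vary the potential while holding $\Gamma$ and $\lambda_*$ fixed. Let $O$ be a small ball centered at a regular point of $\Gamma$, with $\overline O\subset\Omega\setminus S$. Choose $h_1,h_2,\ldots\in C_c^\infty(O\setminus\Gamma)$ whose span is dense in that space. Scale them so that $h_i$ and $\nabla h_i\cdot\nabla\phi_*/\phi_*$ have $C^i$ norm at most one. For $t\in\ell^1$ put $h=\sum t_ih_i$ and
\[
\phi_t=e^h\phi_*,\qquad V_t=V+\Delta h+|\nabla h|^2+2\,\frac{\nabla h\cdot\nabla\phi_*}{\phi_*},\qquad L^t=-\Delta+V_t .
\]
Then $L^t\phi_t=\lambda_*\phi_t$, and $\phi_t$ has nodal set $\Gamma$. The difference $V_t-V$ is smooth and supported in $\overline O$, and it is a continuous polynomial in $t$ with values in each $C^j(\overline\Omega)$. Its partial derivatives are
\[
W_i=\frac{\p V_t}{\p t_i}=\phi_t^{-2}\operatorname{div}(\phi_t^2\nabla h_i).
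\]
If $F$ is smooth on $O\setminus\Gamma$, two integrations by parts give $\int W_iF=-\int h_i\phi_t(L^t-\lambda_*)(F/\phi_t)$. Hence
\begin{equation}\label{eq:annihilate}
\int_\Omega W_iF=0\ \text{ for all } i\quad\Longrightarrow\quad (L^t-\lambda_*)(F/\phi_t)=0\ \text{ in } O\setminus\Gamma .
\end{equation}

The next lemma is the second variation argument for this family.

\begin{lemma}\label{lem:vanish}
Let $U\subset\Gamma\cap O$ be nonempty and relatively open. Suppose $\sigma(t)$, $\gamma(t)\ne\lambda_*$ and $u(t)\in H^1_0(\Omega)$ are smooth on an open subset of $\ell^1$, with $L^t_{\sigma(t)}u(t)=\gamma(t)u(t)$ and $u(t)|_U=0$ for every $t$. Then $u(t)=0$.
\end{lemma}

\begin{proof}
We work at a fixed $t$ and drop it from the notation. Put $\mu=\gamma-\lambda_*$. Shrink $U$ so that it lies in a chart with coordinates $y$, and let $\tau$ be the signed distance to $\Gamma$.

For $f\in C_c^\infty(U)$ let $z=z_f$ be the result of applying the reduced resolvent of $L_\sigma$ at $\gamma$ to $f\delta_\Gamma$. Call $f$ \emph{admissible} if $\int_\Gamma fe=0$ for all $e\in\ker(L_\sigma-\gamma)$ and $\int_\Gamma uz=0$. These are finitely many linear conditions, each continuous in $L^2(U)$. For admissible $f$ we have $(L_\sigma-\gamma)z=f\delta_\Gamma$ and $\int_\Omega uz=0$.

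Differentiate the equation for $u$ with respect to $t_i$ and test with $z$. Since $\dot u|_U=0$, we obtain
\[
0=\int_\Gamma f\dot u=-\int_\Omega W_iuz-\dot\sigma\int_\Gamma uz+\dot\gamma\int_\Omega uz=-\int_\Omega W_iuz .
\]
Because $u$ vanishes on $U$, it solves $Lu=\gamma u$ across $U$. So $a=u/\phi$ is smooth in a neighborhood of $U$, where it satisfies
\begin{equation}\label{eq:a}
\phi\,\Delta a+2\nabla\phi\cdot\nabla a+\mu a\phi=0 .
\end{equation}
In particular $a_\tau=0$ on $U$. By \eqref{eq:annihilate} we have $(L-\lambda_*)(az)=0$ on both sides of $U$, which is to say
\begin{equation}\label{eq:transport}
2\nabla a\cdot\nabla z+cz=0,\qquad c=\Delta a-\mu a .
\end{equation}

The function $z$ is continuous near $U$ and smooth up to $U$ from each side, and the jump of $z_\tau$ across $U$ is $\sigma z-f$. Define a differential operator on $U$ by
\[
P=2\nabla_\Gamma a\cdot\nabla_\Gamma+c+2a_{\tau\tau}.
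\]
Restricting \eqref{eq:transport} to $U$ gives $Pz=2a_{\tau\tau}z$. Next apply $\p_\tau$ to \eqref{eq:transport} on each side of $U$ and subtract the two limits. The terms with $z_{\tau\tau}$ vanish because $a_\tau=0$. The terms involving only $z|_U$ and its tangential derivatives cancel. What remains is $P(\sigma z-f)=0$. Therefore
\begin{equation}\label{eq:P}
Pf=2\sigma a_{\tau\tau}z_f\quad\text{on $U$, for all admissible $f$.}
\end{equation}

The right side is a compact function of $f$, which forces $P$ to vanish. Indeed, let $\chi\in C_c^\infty(U)$ and $\xi\ne0$. The functions $\chi\cos(n\,\xi\cdot y)$ tend weakly to zero in $L^2(U)$. They can therefore be made admissible by corrections that lie in a fixed finite-dimensional subspace of $C_c^\infty(U)$ and tend to zero. The corresponding $z_f$ tend to zero in $L^2(\Gamma)$ by Lemma~\ref{lem:trace}, so \eqref{eq:P} gives $P(\chi\cos(n\,\xi\cdot y))\to0$ in $L^2(U)$. The term of order $n$ shows that $\nabla_\Gamma a=0$. The remaining term then shows that
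\[
\Delta a+2a_{\tau\tau}-\mu a=0\quad\text{on } U .
\]

We now know that $\nabla a=0$ on $U$. Dividing \eqref{eq:a} by $\phi$ and letting $\tau\to0$ gives
\[
\Delta a+2a_{\tau\tau}+\mu a=0\quad\text{on } U .
\]
As $\mu\ne0$, it follows that $a=0$ on $U$. Thus $u=a\phi$ has zero Cauchy data on $U$, so it vanishes near $U$, and $u=0$ by Lemma~\ref{lem:ucp}.
\end{proof}

\begin{theorem}\label{thm:local}
Let $\phi_*$ satisfy Hypothesis~\ref{hyp}, and let $O'\subset\Omega$ be any open set that meets $\Gamma$. There exist $W,h\in C_c^\infty(O')$, arbitrarily small in $C^\infty$, such that $e^h\phi_*$ is an eigenfunction of $L+W$ with eigenvalue $\lambda_*$, and its flow is non-crossing. In particular, \eqref{eq:order} holds for this eigenfunction.
\end{theorem}

\begin{proof}
Choose $O$ as above with $\overline O\subset O'$. It suffices to show that the flow of $\phi_t$ is non-crossing outside a meagre subset of $\ell^1$.

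Suppose the exceptional set is not meagre, and apply Lemma~\ref{lem:persist}. Equation \eqref{eq:first} reads $\int W_iuv=0$, so $(L^t-\lambda_*)(uv/\phi_t)=0$ in $O\setminus\Gamma$. Multiplying by $\phi_t^3$ and approaching $\Gamma$ from one side gives $uv|\nabla\phi_t|^2=0$ on $\Gamma\cap O$.

For each $t\in\cT'$, one of $u(t)$ and $v(t)$ therefore vanishes on some member $U$ of a countable base for $\Gamma\cap O$. Each of these conditions is closed in $t$. By Baire's theorem one of them holds on a nonempty open set, contradicting Lemma~\ref{lem:vanish}.

It remains to consider the closed set of $t$ for which $\lambda_*$ is a multiple eigenvalue of $L^t$. Suppose it has nonempty interior, and take an interior point of least multiplicity. The multiplicity is constant nearby, so the eigenspace varies smoothly. Differentiating gives $\int W_iu^2=0$ for every $u$ in the eigenspace. By \eqref{eq:annihilate},
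\[
0=(L^t-\lambda_*)(u^2/\phi_t)=-2\phi_t\,|\nabla(u/\phi_t)|^2\quad\text{in } O\setminus\Gamma .
\]
So $u$ is a multiple of $\phi_t$ on an open set, and hence everywhere. This is a contradiction.
\end{proof}

We now allow the nodal set to move.

\begin{theorem}\label{thm:potential}
For generic $V\in C^\infty(\overline\Omega)$, every eigenfunction that satisfies Hypothesis~\ref{hyp} has a non-crossing flow, and so obeys \eqref{eq:order}. If $\pO$ is smooth, then for generic $V$ all eigenfunctions satisfy Hypothesis~\ref{hyp}.
\end{theorem}

\begin{proof}
The second statement is part of Lemma~\ref{lem:regular} below. For the first, recall that $L$ generically has simple spectrum, by the splitting argument of \cite{A}; see also \cite{U}. This covers $\phi_1$, whose nodal set is empty. For $k\ge2$ and $N\in\mathbb N$, let $F_{k,N}$ be the set of $V$ such that
\begin{enumerate}
\item $|\lambda_j-\lambda_k|\ge1/N$ for all $j\ne k$;
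\item $\phi_k$ satisfies Hypothesis~\ref{hyp} with constant $N$;
\item for some $\sigma\in[0,N]$, $L_\sigma$ has a multiple eigenvalue $\gamma$ with $1/N\le|\gamma-\lambda_k|\le N$.
\end{enumerate}
A small perturbation from Theorem~\ref{thm:local} keeps $\lambda_k$ as the $k$th eigenvalue, so $F_{k,N}$ has empty interior. The proof will be complete once we show that $F_{k,N}$ is closed.

Let $V_n\in F_{k,N}$ converge to $V$. Condition (1) passes to the limit, and the $k$th eigenfunctions, suitably normalized, converge in $C^\infty_{\rm loc}(\Omega)$. Their nodal sets $\Gamma_n$ satisfy
\[
\int_{\Gamma_n}g\to\int_\Gamma g\qquad\text{for all } g\in C_c(\Omega).
\]
Away from $S$ this follows from the implicit function theorem. The compact set $S\cap\operatorname{supp}g$ can be covered by finitely many balls with $\sum r_i^{d-1}$ arbitrarily small, and by (2) these balls carry uniformly small measure. In particular (2) holds for $V$.

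Finally, take orthonormal eigenfunctions $u_n,v_n$ as in (3), with parameters $\sigma_n,\gamma_n$. Along a subsequence the parameters converge, and $u_n,v_n$ converge weakly in $H^1_0$ and strongly in $L^2$ to an orthonormal pair $u,v$. The constant in Lemma~\ref{lem:trace} is independent of $n$. Approximating $u$ in $H^1_0$ by test functions therefore gives $\int_{\Gamma_n}u_ng\to\int_\Gamma ug$ for all $g\in C_c^\infty(\Omega)$, and likewise for $v$. So $u$ and $v$ are eigenfunctions of the limiting operator with the same eigenvalue, and (3) holds for $V$.
\end{proof}

\section{The domain}\label{sec:domain}

We now set $V=0$ and vary $\Omega$ among the images of smooth embeddings of a fixed smooth compact domain, with the $C^\infty$ topology on embeddings. We fix $k$ and abbreviate $(\lambda_k,\phi_k)$ to $(\lambda,\phi)$.

Let $\rho$ be a smooth defining function for $\pO$, so that $\psi=\phi/\rho$ is smooth on $\overline\Omega$. Call $\phi$ \emph{regular} if zero is a regular value of both $\psi|_\Omega$ and $\psi|_\pO$. In that case $\overline\Gamma=\{\psi=0\}$ is a compact hypersurface transverse to $\pO$, and Hypothesis~\ref{hyp} holds.

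For regular $\phi$, the flow of a vector field tangent to $\pO$ and transverse to $\overline\Gamma$ gives a collar $\cN\cong\overline\Gamma\times[-1,1]$ in $\overline\Omega$, with coordinates $(y,\tau)$. The zero set of any function $C^1$-close to $\psi$ is a graph $\tau=\eta(y)$. It is the image of $\overline\Gamma$ under
\[
\Theta_\eta(y,\tau)=(y,\tau+\chi(\tau)\eta(y)),
\]
where $\chi\in C_c^\infty(-1,1)$ is a fixed cutoff with $\chi(0)=1$. We extend $\Theta_\eta$ by the identity to a diffeomorphism of $\overline\Omega$. Forms pulled back by $\Theta_\eta$ depend smoothly on $\eta\in C^1(\overline\Gamma)$.

It follows that the set $\cR_k$ of domains for which $\lambda$ is simple and $\phi$ is regular is open. Moreover, after pulling back, the forms $B_\sigma$ depend continuously on $\Omega\in\cR_k$.

\subsection{Moving a piece of the boundary}
Suppose $\lambda$ is simple. By unique continuation there is a point of $\pO$ where $\psi\ne0$. Choose a ball $O$ about it with $\psi\ne0$ on $\overline O\cap\overline\Omega$, and an open set $\Sigma\Subset\pO\cap O$. For $\ell\ge6$ let $\cT$ be a small ball about zero in the closure of $C_c^\infty(\Sigma)$ in $C^\ell(\pO)$.

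For $t\in\cT$ let $\Psi_t\colon\overline\Omega\to\overline\Omega_t$ be a diffeomorphism, affine in $t$, that moves each boundary point by $t$ times the outward normal $n$ and is the identity outside a fixed compact subset $K$ of $O$. We write $\Sigma_t=\Psi_t(\Sigma)$, and $X$ for the normal velocity of $\Sigma_t$ associated with a direction in $\cT$.

Let $\fa_t$ and $\fm_t$ be the Dirichlet form and the $L^2$ inner product of $\Omega_t$, pulled back by $\Psi_t$. Suppose $f$ and $g$ solve $(\Delta+\kappa)f=(\Delta+\kappa)g=0$ in $O\cap\Omega_t$ and vanish on $O\cap\p\Omega_t$. Hadamard's formula then states that
\begin{equation}\label{eq:hadamard}
(\dot\fa-\kappa\dot\fm)(f,g)=-\int_{\Sigma_t}X\,\p_nf\,\p_ng .
\end{equation}

We also need to know how $\phi$ changes far from $\Sigma$. Let $\cN\subset\overline\Omega$ be the closure of a relatively open set, disjoint from $\overline O$. Let $\Phi$ be a linear functional on functions vanishing on $\pO$ that is bounded by the $C^M(\cN)$ norm for some $M$, and suppose $\Phi(\phi)=0$. Write $G$ for the reduced resolvent of $-\Delta$ at $\lambda$. By elliptic regularity, the formula
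\[
\langle g,w\rangle=\Phi(Gg),\qquad g\in H^{-1}(\Omega)\ \text{ vanishing near }\cN,
\]
defines a function $w$ on $\overline\Omega\setminus\cN$ that is locally in $H^1$ and vanishes on $\pO$. Taking $g=(\Delta+\lambda)f$ with $f\in C_c^\infty(\Omega\setminus\cN)$, and using $\Phi(\phi)=0$, shows that $(\Delta+\lambda)w=0$.

Modulo multiples of $\phi$, the derivative of the pulled-back eigenfunction is $-Gg$, where $g=(\dot\fa-\lambda\dot\fm)(\phi,\cdot)$ is supported in $K$. So \eqref{eq:hadamard} gives
\begin{equation}\label{eq:adjoint}
\Phi(\dot\phi)=\int_{\Sigma}X\,\p_n\phi\,\p_nw .
\end{equation}
The same construction applies on each $\Omega_t$.

Generic regularity of eigenfunctions is due to Uhlenbeck \cite{U}; for their generic behavior at the boundary see also \cite{PZ}. We include a proof of the version we need.

\begin{lemma}\label{lem:regular}
The set $\cR_k$ is dense. Similarly, on a fixed smooth domain, the potentials for which $\lambda_k$ is simple and $\phi_k$ is regular form an open dense set.
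\end{lemma}

\begin{proof}
Domains on which $\lambda_k$ is simple are dense \cite{Mi,U}, so we start from one of them. Let $x\in\overline\Omega$ with $\psi(x)=0$, and put $\Phi(f)=(f/\rho)(x)$. Here $\cN$ may be any small neighborhood of $x$, so $w$ is defined on $\overline\Omega\setminus\{x\}$.

Suppose $\Phi(\dot\phi)=0$ for all $X\in C_c^\infty(\Sigma)$. By \eqref{eq:adjoint}, $w$ has zero Cauchy data on $\Sigma$, so $w=0$. Now choose $f\in C^\infty(\overline\Omega)$ that vanishes on $\pO$, solves $(\Delta+\lambda)f=0$ near $x$, and has $\Phi(f)\ne0$. Such an $f$ is obtained by cutting off a positive local solution, using Hopf's lemma if $x\in\pO$. With $g=-(\Delta+\lambda)f$ we get $\Phi(f)=\Phi(Gg)=\langle g,w\rangle=0$, a contradiction.

By compactness of $\{\psi=0\}$, there is a finite-dimensional family of small smooth $t$ for which the map $(t,x)\mapsto\phi_t(\Psi_t(x))/\rho(x)$ has nonzero $t$-derivative at each of its zeros. Sard's theorem, applied on $\Omega$ and on $\pO$, shows that $\phi_t$ is regular for almost every such $t$.

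For potentials the proof is the same, with $L$ in place of $-\Delta$. A perturbation $W\in C_c^\infty(O\cap\Omega)$ gives $\Phi(\dot\phi)=-\int W\phi w$, and if this always vanishes then $w=0$ on an open set.
\end{proof}

\subsection{The generic domain}

\begin{theorem}\label{thm:domain}
For a generic smooth bounded domain in $\bbR^d$, $d\ge2$, every Dirichlet eigenfunction $\phi_k$ of the Laplacian satisfies Hypothesis~\ref{hyp} and has a non-crossing flow. The curve $\gamma_j$ contributes if and only if $\nu(\phi_k)\le j<k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:regular} a generic domain lies in every $\cR_k$, which takes care of $k=1$. For $k\ge2$, the domains in $\cR_k$ that satisfy condition (3) in the proof of Theorem~\ref{thm:potential} form a relatively closed set. It suffices to show that this set has empty interior.

Suppose $\Omega$ is an interior point. If $\ell$ is large and $\cT$ is small, then $\Omega_t$ satisfies (3) for all $t\in\cT\cap C_c^\infty(\Sigma)$, and by continuity for all $t\in\cT$. Choose the collar $\cN$ disjoint from $\overline O$. On $\cN$ the eigenfunction $\phi_t$ depends smoothly on $t$ in every $C^M$ norm, and its nodal set is the graph of a function $\eta_t$. Pulling back by $\Psi_t\circ\Theta_{\eta_t}$ puts us in the setting of Lemma~\ref{lem:persist}. We obtain $\cT'$, $\sigma$, $\gamma\ne\lambda$, $u$ and $v$, and we regard $u$ and $v$ as functions on $\Omega_t$.

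\emph{The first variation.} The left side of \eqref{eq:first} is the sum of a term from $K$, given by \eqref{eq:hadamard}, and a term from $\cN$. The latter is linear in
\[
\dot\eta=-\frac{\dot\phi/\rho}{\p_\tau(\phi_t/\rho)}\bigg|_{\tau=\eta_t}.
\]
It therefore has the form $\Phi_t(\dot\phi)$, where $\Phi_t(\phi_t)=0$. For large $M$, the functional $\Phi_t$ is a $C^1$ function of $t$ in the norm dual to $C^M(\cN)$. Let $w$ be the associated solution of $(\Delta+\lambda)w=0$, and write
\[
p=\p_nu,\qquad q=\p_nv,\qquad r=\p_n\phi,\qquad s=\p_nw .
\]
By \eqref{eq:adjoint}, equation \eqref{eq:first} says that $\int X(rs-pq)=0$ for all directions. Hence $pq=rs$ on $\Sigma_t$, or equivalently
\begin{equation}\label{eq:pqrs}
\nabla u\cdot\nabla v-\nabla\phi\cdot\nabla w=0\quad\text{on }\Sigma_t,\ \text{ for all } t\in\cT' .
\end{equation}

\emph{The second variation.} After pulling back, $u,v,\phi,w$ are $C^1$ functions of $t$ with values in $H^1$ near $\overline\Sigma$. By local elliptic regularity the same holds with values in $C^3$. We differentiate \eqref{eq:pqrs} at a point $t\in\cT'\cap C_c^\infty(\Sigma)$. There the domain is smooth, the four functions are smooth near $\Sigma_t$, and every $X\in C_c^\ell(\Sigma_t)$ occurs as a velocity. A dot on a function now denotes its derivative at a fixed point of $\bbR^d$.

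Each of the four functions $f$ satisfies $\p_n^2f=-H\p_nf$ on $\Sigma_t$, where $H$ is the sum of the principal curvatures. The normal derivative of the left side of \eqref{eq:pqrs} is thus $-2H(pq-rs)=0$, and differentiation gives
\begin{equation}\label{eq:second}
q\,\p_n\dot u+p\,\p_n\dot v-s\,\p_n\dot\phi-r\,\p_n\dot w=0 .
\end{equation}

Choose a smooth subdomain of $\Omega_t\cap O$ whose boundary contains an open piece $\Sigma'$ of $\Sigma_t$, and which is so small that its first Dirichlet eigenvalue exceeds $\gamma$ and $\lambda$. Let $\Lambda_\kappa$ be its Dirichlet-to-Neumann map for $\Delta+\kappa$. By the standard factorization (see \cite{LU}), $\Lambda_\kappa$ is a classical pseudodifferential operator with principal symbol $|\xi|$, and $\Lambda_\kappa-\Lambda_0$ has order $-1$ and principal symbol $-\kappa/(2|\xi|)$.

Let $X\in C_c^\ell(\Sigma')$. Near $\Sigma'$ we have $(\Delta+\gamma)\dot u=-\dot\gamma u$, whose right side is smooth, and $\dot u=-Xp$ on the boundary. Local elliptic regularity gives
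\[
\p_n\dot u+\Lambda_\gamma(pX)\in C^\infty(\Sigma').
\]
The analogous statements hold for $v$, and for $\phi$ and $w$ with $\lambda$ in place of $\gamma$. By \eqref{eq:second}, the operator
\[
A=q\Lambda_\gamma p+p\Lambda_\gamma q-s\Lambda_\lambda r-r\Lambda_\lambda s
\]
maps $C_c^\ell(\Sigma')$ into $C^\infty(\Sigma')$.

\emph{The symbol.} We have the identity $q\Lambda_0p+p\Lambda_0q=pq\Lambda_0+\Lambda_0pq-[p,[q,\Lambda_0]]$, and the same for $r,s$. Since $pq=rs$, it follows that on $\Sigma'$
\[
A=-[p,[q,\Lambda_0]]+[r,[s,\Lambda_0]]+A_1,
\]
where $A_1$ has order $-1$ and principal symbol $-(\gamma-\lambda)pq/|\xi|$. The operator $-[p,[q,\Lambda_0]]$ also has order $-1$. Its principal symbol is $Q_\xi(dp,dq)$, where $Q_\xi$ is the Hessian of the function $\xi\mapsto|\xi|$.

Recall that $r\ne0$ on $\Sigma'$, and put $\alpha=p/r$ and $\beta=q/r$, so that $s=r\alpha\beta$. Expanding gives $Q_\xi(dp,dq)-Q_\xi(dr,ds)=r^2Q_\xi(d\alpha,d\beta)$. For $|\xi|=1$, the principal symbol of $A$ is therefore
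\begin{equation}\label{eq:symbol}
r^2\Big(d\alpha\cdot d\beta-(\xi\cdot d\alpha)(\xi\cdot d\beta)-(\gamma-\lambda)\alpha\beta\Big).
\end{equation}
This must vanish identically. Otherwise $A$ is elliptic at some $(y,\xi)$, and any $X\in C_c^\ell(\Sigma')$ with $(y,\xi)$ in its wave front set has $AX\notin C^\infty(\Sigma')$.

At each point take $\xi$ parallel to $d\alpha$, or arbitrary if $d\alpha=0$. The first two terms of \eqref{eq:symbol} then cancel, leaving $(\gamma-\lambda)\alpha\beta=0$. Thus $pq=0$ on $\Sigma'$, and one of $u,v$ has zero Cauchy data on an open subset of the boundary. That function vanishes near this subset, and hence everywhere by Lemma~\ref{lem:ucp}. This contradiction proves that the flow is generically non-crossing. The last statement follows from Lemma~\ref{lem:order}.
\end{proof}

\section{The product}\label{sec:product}

Finally, let $\Omega=\Omega_1\times\cdots\times\Omega_n$ and $V=V_1(x_1)+\cdots+V_n(x_n)$. The eigenvalues and eigenfunctions are
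\[
\lambda_{\mathbf m}=\sum_i\lambda^i_{m_i},\qquad \phi_{\mathbf m}=\prod_i\phi^i_{m_i},\qquad \mathbf m\in\mathbb N^n .
\]
Fix $\lambda_*=\lambda_{\mathbf k}$ and $\phi_*=\phi_{\mathbf k}$, and let $\nu_i=\nu(\phi^i_{k_i})$. The nodal set of $\phi_*$ is the union of the cylinders over the nodal sets of the factors, and these overlap in a set of $\cH^{d-1}$ measure zero. So $L_\sigma$ is the tensor sum of the operators $L^i_\sigma$, and its eigenvalue curves are
\[
\gamma_{\mathbf m}(\sigma)=\sum_i\gamma^i_{m_i}(\sigma).
\]

\begin{theorem}\label{thm:product}
Suppose that each factor is either an interval with a bounded potential, or a domain on which $\phi^i_{k_i}$ satisfies Hypothesis~\ref{hyp} and has a non-crossing flow, such as those given by Theorems~\ref{thm:local}, \ref{thm:potential} and \ref{thm:domain}. Then $\gamma_{\mathbf m}$ contributes if and only if $\lambda_{\mathbf m}\le\lambda_*$ and there is an index $i$ with $m_i\ge\nu_i$ and $m_i\ne k_i$.
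\end{theorem}

For an interval $\nu_i=k_i$, so the last condition becomes $m_i>k_i$. The case of two intervals is thus \cite[Theorem 1]{BCM}, and the proof below follows the argument given there.

\begin{proof}
On an interval every eigenvalue of $L^i_\sigma$ is simple, and \eqref{eq:count} holds by \cite[Section 3]{BCM}. So Lemma~\ref{lem:order} applies to every factor. It gives $\gamma^i_{m_i}(\infty)\ge\lambda^i_{k_i}$, with equality exactly when $m_i<\nu_i$ or $m_i=k_i$. Summing over $i$, we find that $\gamma_{\mathbf m}(\infty)>\lambda_*$ if and only if equality fails for some $i$.
\end{proof}

\appendix
\section{Examples on a rectangle}\label{app}

\subsection{An unstable contribution}
Consider the example in the appendix of \cite{BCM}, the Laplacian on $[0,\pi]\times[0,\alpha\pi]$ with $\alpha$ slightly less than one. The first six eigenvalues have indices
\[
(1,1),\ (2,1),\ (1,2),\ (2,2),\ (3,1),\ (1,3),
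\]
and $\phi_6$ has three nodal domains. By \eqref{eq:lattice} the contributing curves are $\gamma_2,\gamma_4,\gamma_5$. Theorem~\ref{thm:local} gives arbitrarily small potentials, supported near one nodal point, for which $\lambda_6$ and the two nodal lines are unchanged and the contributing curves are $\gamma_3,\gamma_4,\gamma_5$. This is an instance of Observation~\ref{obs}.

\subsection{All possible contributing sets}
The curve $\gamma_1$ never contributes. Indeed, if $u$ is a ground state of $L_\sigma$ then so is $|u|$, and Lemma~\ref{lem:ucp} applied to $|u|-u$ shows that $u$ has one sign. The lowest eigenvalue is thus simple for all $\sigma$, so it equals $\gamma_1(\sigma)$, and it is at most $\lambda_*$. There is no other restriction.

\begin{prop}
Let $k\ge2$, and fix numbers $e_1=0$ and $\frac12<e_2<\cdots<e_k=1$. For every $J\subset\{2,\dots,k-1\}$ there is a smooth potential on $[0,\pi]^2$ such that $\lambda_j=e_j$ for $j\le k$, $\lambda_{k+1}>1$, and the curves contributing for $\phi_k$ are exactly the $\gamma_j$ with $j\in J$.
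\end{prop}

\begin{proof}
Any strictly increasing sequence that differs from $(j^2)_{j\ge1}$ in finitely many terms is the Dirichlet spectrum of a smooth potential on $[0,\pi]$, given by the explicit formulas of \cite[Chapter 6]{PT}. Choose $q$ whose eigenvalues not exceeding $1$ are $\{e_j:j\notin J\}$, and $r$ whose eigenvalues not exceeding $1$ are $\{0\}\cup\{e_j:j\in J\}$. Let $V=q(x)+r(y)$.

If $m,n\ge2$ then $\lambda_{mn}>1$. The eigenvalues not exceeding $1$ are therefore $e_1,\dots,e_k$. Those with $j\notin J$ have index $(m,1)$ with $m\le k-|J|$, and those with $j\in J$ have index $(1,n)$ with $n\ge2$. The eigenfunction $\phi_k$ has index $(k-|J|,1)$, so the claim follows from Theorem~\ref{thm:product}.
\end{proof}

\end{document}
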